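\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\lec}{\lesssim}

\title[Threshold manifold for critical gKdV]{A short construction of the threshold manifold for the critical gKdV equation}
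\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martel, Merle, Nakanishi and Rapha\"el proved that, near the soliton of the mass critical gKdV equation, blow up and exit are separated by a $C^1$ manifold of codimension one. We give a short proof of this theorem, starting from the same classification result. Solutions are compared in the original variables and on a finite time interval, by a crude energy estimate which allows a growth in $t^3$. This gives one inequality for three solutions, from which uniqueness of the threshold, Lipschitz regularity and $C^1$ regularity all follow.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General setting}
This paper is about the mass critical generalized Korteweg--de Vries equation
\begin{equation}\label{kdv}
 u_t+(u_{xx}+u^5)_x=0,\qquad u(0,x)=u_0(x),\qquad x\in\RR .
\end{equation}
For $u_0\in H^1$, by ``the solution'' we mean the maximal solution $u\in C([0,T_{\max}),H^1)$ given by Kenig, Ponce and Vega \cite{KPV,KPV2}. Its mass $M(u)=\int u^2$ and its energy $E(u)=\frac12\int u_x^2-\frac16\int u^6$ do not depend on time. The solitons are the solutions $Q_c(x-ct-x_0)$, where
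\[
 Q(x)=3^{\frac14}\cosh^{-\frac12}(2x),\qquad Q_c(x)=c^{\frac14}Q(\sqrt c\,x),\qquad Q_c''+Q_c^5=cQ_c .
\]
They all have mass $M(Q)=\sqrt3\pi/2$ and zero energy. Solutions of smaller mass are global \cite{W83}.

Let $\mathcal Q=\{Q_c(\cdot-x_0)\,;\ c>0,\ x_0\in\RR\}$, and let $\mathcal T_{\al^*}$ be the set of $H^1$ functions whose $L^2$ distance to $\mathcal Q$ is less than $\al^*$. We take initial data in the Hilbert space $\Sigma=H^1\cap L^2(x_+^{10}dx)$, where $x_+=\max(x,0)$, and we set
\[
 \calA_0=\Big\{\ga\in\Sigma\,;\ \|\ga\|_{H^1}<\al_0,\ \int x_+^{10}\ga^2<1\Big\},\qquad
 \calA_0^\perp=\Big\{\ga\in\calA_0\,;\ \int\ga Q=0\Big\}.
\]
The set $\calA_0^\perp$ is open and convex in $\Sigma^\perp=\{\ga\in\Sigma\,;\ \int \ga Q=0\}$. Our starting point is the following result of Martel, Merle and Rapha\"el; see \cite[Theorems 1.1 and 1.2]{MMR1} and the restatement in \cite[Theorem 1.1]{MMR2}.

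\begin{theorem}[Trichotomy near the soliton \cite{MMR1}]\label{th:MMR}
There is $\al^*>0$ such that, for $\al_0>0$ small enough and $u_0\in Q+\calA_0$, the solution of \eqref{kdv} is in exactly one of the following regimes.

\smallskip
\noindent{\rm (Blow up)} It stays in $\mathcal T_{\al^*}$, $T_{\max}$ is finite, and $(T_{\max}-t)\|u_x(t)\|_{L^2}$ has a finite positive limit as $t\to T_{\max}$.

\smallskip
\noindent{\rm (Soliton)} It stays in $\mathcal T_{\al^*}$, it is global, and $u(t,\cdot+x(t))\to Q_{c_\infty}$ in $H^1_{\rm loc}$ as $t\to+\infty$, for some $c_\infty>0$ and some function $x(t)$.

\smallskip
\noindent{\rm (Exit)} It leaves $\mathcal T_{\al^*}$ before the time $T_{\max}$.

\smallskip
The conditions {\rm (Blow up)} and {\rm (Exit)} are open in $Q+\calA_0$ for the $H^1$ topology, and $E(u_0)<0$ implies {\rm (Blow up)}.
\end{theorem}

Some decay on the right is needed here, since other regimes exist in $H^1$ \cite{MMR3}.

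\subsection{Main result}
Whether the (Soliton) data form a manifold was left open in \cite{MMR1}. The question was settled by Martel, Merle, Nakanishi and Rapha\"el \cite[Theorem 1.5]{MMNR}. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[The threshold manifold]\label{th:main}
Let $C_0\ge1$ and let $\al_0>0$ be small enough. There is a $C^1$ function $A:\calA_0^\perp\to(-\al_0^2,\al_0^2)$ such that, for $\ga\in\calA_0^\perp$ and $|a|<C_0\al_0$, the solution of \eqref{kdv} with $u_0=(1+a)Q+\ga$ is in the regime
\begin{itemize}
\item[-] {\rm (Soliton)} if $a=A(\ga)$;
\item[-] {\rm (Blow up)} if $a>A(\ga)$;
\item[-] {\rm (Exit)} if $a<A(\ga)$.
\end{itemize}
In the first case, there are $x_\infty\in\RR$ and $v_\infty\in H^1$ such that
\begin{equation}\label{scat}
 \lim_{t\to+\infty}\big\|u(t)-Q_{c_\infty}(\cdot-c_\infty t-x_\infty)-e^{-t\p_x^3}v_\infty\big\|_{H^1}=0,
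\end{equation}
and $|c_\infty-1|+\|v_\infty\|_{H^1}\to0$ as $\al_0\to0$, uniformly in $\ga$.

Consequently, $\mathcal Q$ has an open neighborhood $\mathcal O$ in $\Sigma$ in which the data of {\rm (Soliton)} solutions form a $C^1$ submanifold $\mathcal M\supset\mathcal Q$ of codimension one.
\end{theorem}

\noindent{\bf Comments on the result}

\smallskip
\noindent\emph{1. Results used without proof.} From \cite{MMR1} we take Theorem \ref{th:MMR} and the bounds on a single (Soliton) solution recalled in Lemma \ref{le:MMR}. The proof in \cite{MMNR} starts from the same point. We also use the coercivity of the linearized energy \cite{W85} and, for \eqref{scat} only, the linear estimates of \cite{KPV,KPV2}. No result of \cite{MMNR} is used.

\smallskip
\noindent\emph{2. Comparison with the original proof.} In \cite{MMNR}, each solution is written in its own rescaled frame, by means of a new modulation. Differences are bounded uniformly in time by a mixed energy--virial functional. Differentiability is then obtained from weak limits of difference quotients. This requires smoothing estimates of high order, and a uniqueness and regularity theory for weak solutions of the linearized equation. None of these steps occurs below. In particular, we need no virial estimate beyond the one behind the results of \cite{MMR1}. They are replaced by Lemma \ref{le:lin} and Proposition \ref{pr:three}. Two short arguments are kept from \cite{MMNR}: the existence of a threshold by connectedness, and the proof of \eqref{scat}, which goes back to Tao \cite{Tao}.

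\smallskip
\noindent\emph{3. Regularity.} As in \cite[Theorem 1.5]{MMNR}, $C^1$ refers to the norm of $\Sigma$. Our proof shows in addition that $A'$ is locally H\"older continuous of exponent $\frac1{15}$. The longer method of \cite{MMNR} gives information outside the theorem which we do not recover, namely bounds on differences that are uniform in time, and the continuity of $A'$ with values in the dual of $H^1$.

\smallskip
\noindent\emph{4. Related works.} Bounding a linearized flow polynomially by its conserved energy is an idea of Weinstein \cite{W85}. Beating such a growth by a fast decay of the error terms is the principle of Bourgain and Wang \cite{BW}; see also the uniqueness theorem of C\^ote and Friederich \cite{CF}. Our weighted identities are those of Kato \cite{Kato}, with moving weights as in Martel and Merle \cite{MM} and Martel, Merle and Tsai \cite{MMT}. Martel \cite{Ma} applied a localized energy to the difference of two solutions to prove uniqueness of multi-solitons. The passage from second differences to derivatives is Marchaud's classical argument; see \cite{JZ} for Banach spaces. For other invariant manifolds of KdV type equations, we refer to \cite{JLZ,Ya}.

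\subsection{Notation}
We write $(f,g)=\int fg$, $\jb{t}=1+|t|$, $\La f=\frac12f+xf'$ and $Lf=-f''+f-5Q^4f$. A dot is a time derivative. The constants $C$, and those implied by $\lec$ and $\sim$, may depend on $C_0$, but not on $\al_0$, on the solutions or on the time interval. The letter $\delta$ denotes quantities which depend only on $\al_0$ and on such constants, and which tend to $0$ with $\al_0$. The parameter $\al_0$ is chosen last.

We often use that $H^1(\RR)$ is an algebra embedded in $L^\infty$. All our weights $m>0$ satisfy $|m_x|\lec m$, so that $\|mf\|_{H^1}\sim\|mf\|_{L^2}+\|mf_x\|_{L^2}$.

\subsection{Sketch of the proof of Theorem \ref{th:main}}
Let $u,u_1,u_2$ be three (Soliton) solutions, and let $w_j=u_j-u$ have size at most $h$ in $H^1$ at $t=0$.

\smallskip
\emph{-- Decay of each solution.} In Section \ref{sec:2}, we deduce from \cite{MMR1} that the mass of a (Soliton) solution in the region $x>t/2$ is $M(Q)+O(t^{-8})$. The limit is the same for all three solutions because the equation is critical.

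\smallskip
\emph{-- Growth of differences.} For the linear equation $w_t=(Lw)_x$, write $w=pQ'+\frac q2\La Q+\rho$ with $\rho\perp Q',\La Q$. Both $k=(w,Q)$ and $(Lw,w)=(L\rho,\rho)-2qk$ are conserved, and $|\dot q|+|\dot p+q|\lec\|\rho\|_{L^2}$. Hence $\rho=O(t)$, $q=O(t^2)$ and $p=O(t^3)$. In Section \ref{sec:3}, we carry out this computation near $u$, with a weight which removes the region $x<t/2$. It gives $w_j=O(ht^3)$ as long as $ht^7\ll1$.

\smallskip
\emph{-- Choice of a time.} The function $\zeta=w_1+w_2$ solves the linearized equation with a quadratic source, of size $h^2t^6$. So its component along the soliton changes by $O(h^2T^7)$ on $[0,T]$, up to a small multiple of $\|\zeta(0)\|_{H^1}$. At time $T$, this component is $O(T^{-8}+h^2T^6)$, because the three masses nearly agree. With $T=h^{-2/15}$, we obtain
\[
 |(\zeta(0),Q)|\le\delta\|\zeta(0)\|_{H^1}+Ch^{\frac{16}{15}} .
\]
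The exponent is larger than $1$ because $8>7$. For $u_2=u$, this inequality gives uniqueness and the Lipschitz bound. For three equally spaced values of $\ga$, it bounds the second differences of $A$, and $C^1$ regularity follows in Section \ref{sec:4}.

\section{Decay estimates in the (Soliton) case}\label{sec:2}

\subsection{Known results}
The next lemma is taken from \cite{MMR1} and written in the time variable $t$. It involves two fixed smooth weights $\varphi,\psi$, which satisfy, for some fixed $B\ge100$,
\[
 \varphi\sim\varphi'\sim e^{y/B},\quad \psi\sim e^{2y/B}\quad(y\le0);\qquad
 \varphi\sim\jb y^2,\quad\varphi'\sim\jb y,\quad\psi\sim1\quad(y\ge0).
\]
It also involves smooth profiles $P_b$, which vanish for $y\le-2|b|^{-3/4}$ and satisfy $|P_b|+|P_b'|\lec e^{-y_+/2}$ uniformly for $b$ small. In \cite{MMR1}, these functions are denoted by $\varphi_{2,B}$, $\psi_B$ and $\chi_bP$.

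\begin{lemma}[Decomposition of a (Soliton) solution \cite{MMR1}]\label{le:MMR}
Let $u$ be a {\rm (Soliton)} solution with $u_0\in Q+\calA_0$. There are $C^1$ functions $\la,z,b$ on $[0,\infty)$ such that
\[
 \e(t,y)=\la^{\frac12}(t)\,u(t,\la(t)y+z(t))-Q(y)-b(t)P_{b(t)}(y)
\]
satisfies
\begin{gather}
 (\e,Q)=0,\qquad \|\e\|_{H^1}+|b|+|\la-1|\le\delta,\label{M1}\\
 |\la^2\dot\la+b|+|\la^2\dot z-1|\lec\Big(\int\e^2e^{-\frac{|y|}{10}}\Big)^{\frac12}+b^2.\label{M2}
\end{gather}
Moreover, with $\calN=\int(\psi\e_y^2+\varphi\e^2)$ and $\calH=\int\varphi'(\e_y^2+\e^2)$,
\begin{equation}\label{M3}
 |b|\lec\calN,\qquad \calN(t_2)+\int_{t_1}^{t_2}\calH\,dt\lec\calN(t_1)\quad\text{for }0\le t_1\le t_2 .
\end{equation}
\end{lemma}

The decomposition and \eqref{M2} are in \cite[Section 2]{MMR1}. The smallness for all times and the bound on $b$ come from the (Soliton) case of \cite[Proposition 4.1]{MMR1}. The last inequality is in \cite[Lemma 4.3]{MMR1}, with additional terms $|b(t_1)|^3+|b(t_2)|^3$ on the right, which are absorbed since $|b|^3\le\delta\calN$.

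\begin{remark}\label{rk:U}
The data of Theorem \ref{th:main} form the open subset
\[
 \calU=\{(1+a)Q+\ga\,;\ |a|<C_0\al_0,\ \ga\in\calA_0^\perp\}
\]
of $\Sigma$, which is not contained in $Q+\calA_0$. A small rescaling corrects this. Let $u_0\in\calU$ and $\mu=1+\al_0$. Then $\mu^{1/2}u_0(\mu x)-Q=\mu^{1/2}\ga(\mu x)+r$, where $|r|+|r'|\lec\al_0e^{-|x|/2}$. This function is $O(\al_0)$ in $H^1$, and its squared norm in $L^2(x_+^{10}dx)$ is at most $\mu^{-10}+O(\al_0^2)<1$. The three regimes are invariant by scaling, and so are $b$ and $\e$. Hence Theorem \ref{th:MMR} and Lemma \ref{le:MMR}, used with $C\al_0$ in place of $\al_0$, apply to all $u_0\in\calU$.
\end{remark}

We also recall Weinstein's inequality \cite{W85}: for $f\in H^1$,
\begin{equation}\label{coer}
 \|f\|_{H^1}^2\lec(Lf,f)+C\big[(f,Q)^2+(f,\La Q)^2+(f,Q')^2\big].
\end{equation}
It is stated in \cite[Lemma 2.1]{MMR1} with $x\La Q$ in place of $Q'$. To get \eqref{coer}, apply that version to $f+\tau Q'$, with $\tau$ chosen so that $(f+\tau Q',x\La Q)=0$, and note that $|\tau|\lec\|f+\tau Q'\|_{L^2}+|(f,Q')|$.

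\subsection{Decay of the remainder}\label{ss:decay}
Let $u$ be a (Soliton) solution with $u_0\in\calU$. In the original variables, set $c=\la^{-2}$ and
\begin{gather*}
 R=Q_{c}(x-z),\qquad S=(\p_cQ_c)(x-z),\qquad v=u-R,\qquad D=\p_t+c\,\p_x,\\
 \chi=\frac1{\cosh\frac{x-z}4},\qquad \om=1+\Big(x-\frac t2\Big)_+^2,\qquad
 n(t)=\|\chi v\|_{H^1}+|\dot c|+|\dot z-c| .
\end{gather*}
Since $c$ is close to $1$, the function $Q_c(x-z)$ and its derivatives in $x$ and $c$ are $O(\chi^3)$. In particular,
\begin{equation}\label{DR}
 DR=\dot c\,S-(\dot z-c)R_x,\qquad |DR|+|DR_x|+|DS|\lec n\chi^3 .
\end{equation}

\begin{proposition}[Decay in the (Soliton) regime]\label{pr:decay}
For all $t\ge0$,
\begin{gather}
 \|v\|_{H^1}+|c-1|+|\dot z-1|+|z(0)|\le\delta,\label{d1}\\
 |(v,R)|+\int_{x>t/2}v^2\lec\jb t^{-8},\qquad\|\om v\|_{L^\infty}\le\delta .\label{d2}
\end{gather}
Moreover,
\begin{equation}\label{d3}
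 \|\jb t^3n\|_{L^1\cap L^\infty(0,\infty)}\le\delta .
\end{equation}
\end{proposition}

\begin{proof}
Since $\|bP_b\|_{H^1}\lec|b|^{5/8}$, \eqref{d1} follows from \eqref{M1} and \eqref{M2}; for $z(0)$, note that $R(0)-Q=u_0-Q-v(0)$ is small in $L^2$. Lemma \ref{le:MMR} also gives
\begin{equation}\label{nN}
 n\le\delta,\qquad n^2\lec\min(\calN,\calH)+\calN^2,\qquad |(v,R)|=|b\,(P_b,Q)|\lec\calN .
\end{equation}
The equation of $v$ is
\begin{equation}\label{eqv}
 v_t+(v_{xx}+v^5)_x=g,\qquad g=-DR-\big((R+v)^5-R^5-v^5\big)_x,\qquad\|\chi^{-2}g\|_{L^2}\lec n .
\end{equation}

\smallskip
\noindent{\bf Step 1.} Monotonicity. Let $\Phi(x)=(1+e^{-x/4})^{-1}$, so that $\Phi'''\le\frac1{16}\Phi'$. Fix $T\ge0$ and $x_0\ge T/2$. For $0\le t\le T$, set $\xi(t)=x_0-\frac14(T-t)\ge\frac12x_0$. With $\Phi$ evaluated at $x-\xi(t)$, Kato's identity reads
\[
 \frac d{dt}\int v^2\Phi=-3\int v_x^2\Phi'-\int v^2\Big(\frac14\Phi'-\Phi'''-\frac53v^4\Phi'\Big)+2\int gv\Phi .
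\]
It is justified by mollifying in $x$, since $v\in C_tH^1$ and $v_t+v_{xxx}\in C_tL^2$. The first two terms are nonpositive by \eqref{d1}. The last one is at most $Cn^2\sup_x(\chi\Phi)\lec n^2\min(1,e^{(z-\xi)/4})$. At $t=0$, we have $\int v^2\Phi\lec\jb{x_0}^{-10}$, because $v(0)$ is bounded in $\Sigma$. Therefore
\begin{equation}\label{mono}
 \int_{x>x_0}v^2(T)\lec\jb{x_0}^{-10}+\int_0^Tn^2\min\big(1,e^{(z-\xi)/4}\big)\,dt .
\end{equation}

\smallskip
\noindent{\bf Step 2.} Decay in time. Take $x_0=z(T)+r$ with $r\ge1$. Then $z-\xi\le-r-\frac12(T-t)$, and the right side of \eqref{mono} is $O(r^{-10})$. Thus $\int_{y>r}\e^2\lec r^{-10}$ at all times, and a dyadic sum gives $\int_{y>r}y^2\e^2\lec r^{-8}$. We have $\psi\lec\varphi'$ on $\RR$ and $\varphi\lec r\varphi'$ for $y\le r$. Using also \eqref{M1},
\[
 \calN\lec\min(r^2\delta,\,r\calH)+r^{-8}\qquad\text{for all }r\ge1 .
\]
Optimizing in $r$, we find $\calN\le\delta$ and $\calN^{9/8}\lec\calH$. Let $G(t)=\int_t^\infty\calH$. By \eqref{M3}, $G\lec\calN$, so $G^{9/8}\lec-\dot G$, and hence $G(t)\lec t^{-8}$. By \eqref{M3} again,
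\[
 t\,\calN(2t)^{\frac98}\lec\int_t^{2t}\calN^{\frac98}\lec G(t)\lec t^{-8},
\]
so $\calN(t)\lec\jb t^{-8}$. Now \eqref{nN} yields
\begin{equation}\label{n8}
 |(v,R)|+n^2(t)+\int_t^\infty n^2\lec\min\big(\delta,\jb t^{-8}\big).
\end{equation}
This gives the $L^\infty$ bound in \eqref{d3}. By the Cauchy--Schwarz inequality on dyadic intervals, the $L^1$ norm is at most $C\sum_{j\ge0}2^{7j/2}\min(\delta,2^{-4j})$, which tends to $0$ with $\al_0$.

\smallskip
\noindent{\bf Step 3.} Decay in space. Let $x_0\ge T/2$ be arbitrary. For $t\le x_0/4$, we have $z-\xi\le1-x_0/8$. So \eqref{mono} and \eqref{n8} give
\[
 \int_{x>x_0}v^2(T)\lec\jb{x_0}^{-10}+e^{-x_0/32}+\int_{x_0/4}^\infty n^2\lec\jb{x_0}^{-8}.
\]
Hence $v^2(T,x_0)\le2\|v(T)\|_{L^2(x_0,\infty)}\|v_x(T)\|_{L^2}\le\delta\jb{x_0}^{-4}$. Since $\om=1$ for $x\le T/2$, this completes the proof of \eqref{d2}.
\end{proof}

\section{Construction of the Lipschitz graph}\label{sec:3}

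In this section we construct $A$ and bound its first and second differences.

\begin{proposition}[The threshold function]\label{pr:graph}
For each $\ga\in\calA_0^\perp$, there is $A(\ga)\in(-\al_0^2,\al_0^2)$ such that the data $(1+a)Q+\ga\in\calU$ lead to {\rm (Soliton)} if $a=A(\ga)$, to {\rm (Blow up)} if $a>A(\ga)$, and to {\rm (Exit)} if $a<A(\ga)$. For $\ga_1,\ga_2\in\calA_0^\perp$,
\begin{gather}
 |A(\ga_1)-A(\ga_2)|\le\delta\|\ga_1-\ga_2\|_{H^1},\label{lip}\\
 \Big|A(\ga_1)+A(\ga_2)-2A\Big(\frac{\ga_1+\ga_2}2\Big)\Big|\lec\|\ga_1-\ga_2\|_{H^1}^{\frac{16}{15}} .\label{second}
\end{gather}
\end{proposition}

In Sections \ref{ss:lin} and \ref{ss:three}, we fix a (Soliton) solution $u$ with data in $\calU$ and keep the notation of Section \ref{ss:decay}.

\subsection{Polynomial bound for the linearized equation}\label{ss:lin}
Let $\calL=-\p_x^2+c-5R^4$. Differentiating the equation of $Q_c$ gives
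\[
 \calL R_x=0,\qquad\calL S=-R .
\]
The functions $R$, $R_x$, $S$ are mutually orthogonal, by parity and because $M(Q_c)$ is constant.

Fix a smooth function $\theta$ with $\theta'>0$, $\theta(x)=e^x$ for $x\le-1$ and $\theta(x)=1-\frac1x$ for $x\ge2$. For $K\ge1$, set
\[
 \phi_1(t,x)=\theta\Big(\frac{x-t/2}K\Big),\qquad\phi_2=\phi_1^2 .
\]
Below, $\phi$ is either of these two weights, and primes are derivatives in $x$. We write $\|f\|_m=\|\sqrt m f\|_{H^1}$ for $m=\phi$ or $m=\phi'$. With $C$ independent of $K$,
\begin{equation}\label{w1}
 0<\phi'\le CK^{-1}\phi,\qquad|\phi''|+|\phi'''|\le CK^{-1}\phi' .
\end{equation}
We claim that, for $K$ large, the localized energy
\[
 \calE[\rho]=\int\phi\big(\rho_x^2+c\rho^2-5R^4\rho^2\big)
\]
satisfies
\begin{equation}\label{coerE}
 \|\rho\|_\phi^2\lec\calE[\rho]+C(\rho,R)^2\qquad\text{if }(\rho,R_x)=(\rho,S)=0 .
\end{equation}
Indeed, let $\sigma=\sqrt\phi\rho$ and $\bar\phi=\phi(t,z(t))\le1$. By \eqref{w1}, we have $\calE[\rho]=(\calL\sigma,\sigma)+O(K^{-1})\|\sigma\|_{H^1}^2$ and $|1-(\bar\phi/\phi)^{1/2}|\le e^{C|x-z|/K}-1$. The latter implies $(\sigma,V)=\bar\phi^{1/2}(\rho,V)+O(K^{-1})\|\sigma\|_{L^2}$ for $V\in\{R,R_x,S\}$. Since $\p_cQ_c=\frac12\La Q$ at $c=1$, the claim follows from \eqref{coer} after rescaling.

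We now fix $K$ such that \eqref{coerE} holds and $CK^{-1}\le\frac14$ in \eqref{w1}. From now on, constants may depend on $K$. We have $\phi\sim1$ for $x\ge\frac t2-1$, and
\begin{equation}\label{w2}
 \phi'\sim\frac\phi\om,\qquad\chi^2\lec\phi,\qquad\om\chi\lec\jb t^2,\qquad\big(\phi'+|\phi-\bar\phi|\big)\chi\lec\jb t^{-2}.
\end{equation}
The last two bounds hold because $\jb{z-t/2}\sim\jb t$, which gives $\om\lec\jb t^2\jb{x-z}^2$ and $\phi'\lec\jb{x-t/2}^{-2}\lec\jb t^{-2}\jb{x-z}^2$.

On an interval $[0,T]$, we measure source terms $f$ and potentials $W$ by
\begin{align*}
 \|f\|_Y&=\sup_{t\le T}\frac1{\jb t}\Big(\int_0^t\|f\|_*^2\Big)^{\frac12}+\int_0^T\|\chi^2f\|_{L^2}\,dt,\qquad\text{where }\|f\|_*=\|\sqrt{\phi\om}\,f\|_{L^2},\\
 \|W\|_Z&=\sup_{t\le T}\|\om W\|_{H^1}+\big\|\jb t^3\|\chi W\|_{H^1}\big\|_{L^1\cap L^\infty(0,T)} .
\end{align*}

\begin{lemma}[Cubic growth]\label{le:lin}
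There is a constant $\kappa>0$ with the following property. Let $T>0$, and let $w,W\in C([0,T],H^1)$ and $f\in C([0,T],L^2)$ satisfy $\|W\|_Z\le\kappa$, $\|f\|_Y<\infty$ and
\begin{equation}\label{eqw}
 w_t+(w_{xx}+5R^4w+Ww)_x=f .
\end{equation}
Then
\begin{gather}
 \|w(t)\|_\phi\lec\jb t^3\big(\|w(0)\|_{H^1}+\|f\|_Y\big)\qquad\text{for }0\le t\le T,\label{l1}\\
 \big|(w(T),R(T))-(w(0),R(0))\big|\lec(\delta+\|W\|_Z)\|w(0)\|_{H^1}+\|f\|_Y .\label{l2}
\end{gather}
\end{lemma}

\begin{proof}
We may assume that $w\in C^1([0,T],H^\infty)$. Indeed, let us mollify $w$ in $x$ with compactly supported kernels. The resulting functions tend to $w$ in $C([0,T],H^1)$. They solve \eqref{eqw} with source terms which tend to $f$ in $L^2(\phi\om\,dx\,dt)$, hence in $Y$, because $\om(5R^4+W)$ is bounded in $H^1$ on $[0,T]$.

\smallskip
\noindent{\bf Step 1.} Decomposition. Write $w=p(t)R_x+q(t)S+\rho$ with $(\rho,R_x)=(\rho,S)=0$, and set
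\[
 \|w\|_X=\sup_{t\le T}\bigg\{\frac{|p|}{\jb t^3}+\frac{|q|}{\jb t^2}+\frac{\|\rho\|_\phi}{\jb t}+\frac1{\jb t}\Big(\int_0^t\|\rho\|_{\phi'}^2\Big)^{\frac12}\bigg\}<\infty .
\]
Then $\|\chi w\|_{H^1}\lec\|w\|_\phi\lec\jb t^3\|w\|_X$. Equation \eqref{eqw} reads $Dw=(\calL w)_x-(Ww)_x+f$, that is,
\begin{equation}\label{eqrho}
 D\rho=(\calL\rho)_x+F-(\dot p+q)R_x-\dot qS,\qquad F=f-(Ww)_x-pDR_x-qDS .
\end{equation}
Let $\nu=\jb t^3(n+\|\chi W\|_{H^1})$. By \eqref{DR} and \eqref{w2},
\[
 \|\chi^2(F-f)\|_{L^2}\lec\nu\|w\|_X,\qquad
 \|F-f\|_*\lec\|\om W\|_{H^1}\|\rho\|_{\phi'}+\jb t\,\nu\|w\|_X .
\]
In the second bound, we used $\sqrt{\phi\om}\sim\om\sqrt{\phi'}$ for the term $(W\rho)_x$; all the other terms contain a factor $O(\chi^3)$. By \eqref{d3}, $\|\nu\|_{L^1}+\|\nu\|_{L^2}\lec\delta+\|W\|_Z$. Hence
\begin{equation}\label{FY}
 \|F\|_Y\le\|f\|_Y+C(\delta+\|W\|_Z)\|w\|_X .
\end{equation}
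We set $J=\|w(0)\|_{H^1}+\|F\|_Y$, and we shall prove that $\|w\|_X\lec J$.

\smallskip
\noindent{\bf Step 2.} The three scalar products. Let $k=(w,R)=(\rho,R)$. We have $\calL R_x=0$, and $(\rho,DR)=0$ by \eqref{DR}. So \eqref{eqrho} gives $\dot k=(F,R)$, whence
\begin{equation}\label{k}
 |k(t)-k(0)|\lec\|F\|_Y,\qquad|k(t)|\lec J .
\end{equation}
For $V=R_x$ and $V=S$, we have $(D\rho,V)=-(\rho,DV)$. Multiplying \eqref{eqrho} by these two functions and moving all derivatives onto them, we get
\begin{equation}\label{pq}
 |\dot p+q|+|\dot q|\lec\|\rho\|_\phi+\|\chi^2F\|_{L^2}.
\end{equation}

\smallskip
\noindent{\bf Step 3.} Energy estimate. Let $\calE=\calE[\rho]$ and $\calK=\int\phi'(\rho_{xx}^2+\rho_x^2+\rho^2)$. The symmetric operator associated with $\calE$ is $\calL_\phi=\phi\calL-\phi'\p_x$. Since $D\phi=(c-\frac12)\phi'$, we have $\dot\calE=I_1+I_2+I_3+I_4$, where
\begin{align*}
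 I_1&=\Big(c-\frac12\Big)\int\phi'\big(\rho_x^2+c\rho^2-5R^4\rho^2\big)+2\big((\calL\rho)_x,\calL_\phi\rho\big),&
 I_2&=\int\phi\rho^2D(c-5R^4),\\
 I_3&=-2(\dot p+q)(\calL_\phi R_x,\rho)-2\dot q\,(\calL_\phi S,\rho),&
 I_4&=2(F,\calL_\phi\rho).
\end{align*}
Integrating by parts, $2((\calL\rho)_x,\calL_\phi\rho)=-\int\phi'(\calL\rho)^2+2\int(\calL\rho)(\phi'\rho_x)_x$. We expand $\calL\rho$ in this formula. After further integrations by parts, the terms of $I_1$ which do not contain $R$ add up to
\[
 -3\int\phi'(\rho_{xx}^2+c\rho_x^2)-\int\Big(\frac12\phi'-\phi'''\Big)(\rho_x^2+c\rho^2)\le-\frac15\calK .
\]
The other terms are bounded by $C\|\sqrt{\phi'}R^4\rho\|_{L^2}\calK^{1/2}$. Thus, by \eqref{w2},
\[
 I_1\le-\tfrac15\calK+C\jb t^{-1}\|\rho\|_\phi\,\calK^{\frac12}.
\]
By \eqref{DR} and \eqref{d3}, $|I_2|\lec n\|\rho\|_\phi^2\lec\jb t^{-2}\|\rho\|_\phi^2$. Next,
\[
 \calL_\phi R_x=-\phi'R_{xx},\qquad\calL_\phi S=-\bar\phi R-(\phi-\bar\phi)R-\phi'S_x ,
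\]
so that \eqref{w2}, \eqref{k} and \eqref{pq} give
\[
 |I_3|\lec\big(\|\rho\|_\phi+\|F\|_*\big)\big(J+\jb t^{-2}\|\rho\|_\phi\big).
\]
Finally, $|I_4|\lec\|F\|_*\calK^{1/2}$, because $\phi\sim\sqrt{\phi\om}\sqrt{\phi'}$. Altogether,
\[
 \dot\calE+\tfrac1{10}\calK\lec\jb t^{-2}\|\rho\|_\phi^2+\|F\|_*^2+J\|\rho\|_\phi+J^2 .
\]

\smallskip
\noindent{\bf Step 4.} Conclusion. We integrate this inequality and use \eqref{coerE} and \eqref{k}. Since $\jb t^{-2}$ is integrable, Gronwall's lemma gives
\[
 \sup_{[0,t]}\|\rho\|_\phi^2+\int_0^t\calK\lec\jb t^2J^2+tJ\sup_{[0,t]}\|\rho\|_\phi .
\]
So the left side is $O(\jb t^2J^2)$. Integrating \eqref{pq}, we obtain $|q|\lec\jb t^2J$, and then $|p|\lec\jb t^3J$. Thus $\|w\|_X\lec J$. For $\kappa$ and $\al_0$ small, \eqref{FY} now yields $\|w\|_X\lec\|w(0)\|_{H^1}+\|f\|_Y$. This proves \eqref{l1}, and \eqref{l2} follows from \eqref{k} and \eqref{FY}.
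\end{proof}

\subsection{Comparison of three solutions}\label{ss:three}

\begin{proposition}\label{pr:three}
Let $u,u_1,u_2$ be {\rm (Soliton)} solutions with data in $\calU$. Set $\zeta=u_1+u_2-2u$ and $h=\max_{j=1,2}\|u_j(0)-u(0)\|_{H^1}$. Then
\begin{equation}\label{three}
 |(\zeta(0),Q)|\le\delta\|\zeta(0)\|_{H^1}+Ch^{\frac{16}{15}} .
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $h>0$. Let $T=h^{-2/15}$. Since $h\lec\al_0$, we have $T\ge1$ and
\begin{equation}\label{T}
 hT^7=h^{\frac1{15}}\le\delta,\qquad h^2T^7=T^{-8}=h^{\frac{16}{15}} .
\end{equation}
Let $w_j=u_j-u$, and let $u_j=R_j+v_j$ be the decomposition of Section \ref{ss:decay} for $u_j$.

\smallskip
\noindent{\bf Step 1.} First differences. We claim that, for some constant $C_1$,
\begin{equation}\label{first}
 \|w_j(t)\|_{\phi_1}\le C_1h\jb t^3\qquad\text{for }0\le t\le T .
\end{equation}
The function $w_j$ solves \eqref{eqw} with $f=0$ and with the potential $W_j=\sum_{i=0}^4u_j^iu^{4-i}-5R^4$. Let $C_1$ be the constant in \eqref{l1}, increased if necessary so that \eqref{first} holds at $t=0$. Suppose that \eqref{first} holds with $2C_1$ on an interval $[0,T']\subset[0,T]$. By Lemma \ref{le:lin} and a continuity argument, it is enough to show that $\|W_j\|_Z\le\delta$ on $[0,T']$.

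We first check that both $\eta=v$ and $\eta=w_j$ satisfy, on $[0,T']$,
\begin{equation}\label{small}
 \|\eta\|_{H^1}\lec1,\qquad\|\om\eta\|_{L^\infty}\le\delta,\qquad\big\|\jb t^3\|\chi\eta\|_{H^1}\big\|_{L^1\cap L^\infty(0,T')}\le\delta .
\end{equation}
For $v$, this is Proposition \ref{pr:decay}. For $w_j$, the first bound follows from \eqref{d1}, and the third quantity is $O(hT^7)$. For the second bound, we distinguish two regions. If $|x-t|\le t/2$, then $\phi_1\sim1$ and $\om\le\jb t^2$, so $\om|w_j|\lec hT^5$. If $|x-t|\ge t/2$, we write $w_j=v_j-v+R_j-R$. By \eqref{d2}, $\om(|v_j|+|v|)\le\delta$. By \eqref{d1}, both solitons have their speed within $\delta$ of $1$ and their center within $\delta\jb t$ of $t$. Hence, in this region, $\om|R_j-R|\lec\delta\jb t\,\om\,e^{-|x-t|/2}\lec\delta$. This proves \eqref{small}.

Now $W_j$ is a linear combination of monomials of degree four in $R$, $v$, $w_j$, and $R^4$ does not occur. So each monomial contains a factor $R\eta$ or $\eta\tilde\eta$, with $\eta,\tilde\eta\in\{v,w_j\}$, and all its factors are bounded in $H^1$. We have
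\[
 \|\om R\eta\|_{H^1}\lec\jb t^2\|\chi\eta\|_{H^1},\qquad
 \|\om\eta\tilde\eta\|_{H^1}\lec\|\om\eta\|_{L^\infty}\|\tilde\eta\|_{H^1}+\|\om\tilde\eta\|_{L^\infty}\|\eta\|_{H^1},
\]
and $\|\chi W_j\|_{H^1}\lec\|\chi v\|_{H^1}+\|\chi w_j\|_{H^1}$. Thus \eqref{small} implies $\|W_j\|_Z\le\delta$, and \eqref{first} is proved. The same argument shows that $W=5(u^4-R^4)$ satisfies $\|W\|_Z\le\delta$ on $[0,T]$.

\smallskip
\noindent{\bf Step 2.} The masses at time $T$. In this step, functions are evaluated at $t=T$, and $I=(T/2,\infty)$. The norms of $R$ and $R_j$ in $L^2(\RR\setminus I)$ are $O(e^{-T/4})$. By \eqref{d2}, it follows that $\int_Iu^2$ and $\int_Iu_j^2$ are both equal to $M(Q)+O(T^{-8})$. Subtracting,
\[
 2\int_IRw_j=-2\int_Ivw_j-\int_Iw_j^2+O(T^{-8}).
\]
We have $\int_Iv^2\lec T^{-8}$ by \eqref{d2} and $\int_Iw_j^2\lec h^2T^6$ by \eqref{first}. Since $\zeta=w_1+w_2$, we obtain
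\begin{equation}\label{end}
 |(\zeta(T),R(T))|\lec T^{-8}+h^2T^6 .
\end{equation}

\smallskip
\noindent{\bf Step 3.} The second difference. The function $\zeta$ solves \eqref{eqw} with $W=5(u^4-R^4)$ and
\[
 f=-\sum_{j=1}^2(\Gamma_jw_j^2)_x,\qquad\Gamma_j=u_j^3+2u_j^2u+3u_ju^2+4u^3 .
\]
By Proposition \ref{pr:decay}, $u$ and $u_j$ are bounded in $H^1$, and $\sqrt\om\,(|u|+|u_j|)\lec\jb t$. Hence $\|\Gamma_j\|_{H^1}\lec1$ and $\|\sqrt\om\,\Gamma_j\|_{H^1}\lec\jb t$. We now use the weight $\phi=\phi_2=\phi_1^2$. By \eqref{first},
\[
 \|f\|_*\lec\sum_j\|\sqrt\om\,\Gamma_j\|_{H^1}\|w_j\|_{\phi_1}^2\lec h^2\jb t^7,\qquad
 \|\chi^2f\|_{L^2}\lec\sum_j\|\chi w_j\|_{H^1}^2\lec h^2\jb t^6 .
\]
Thus $\|f\|_Y\lec h^2T^7$. From \eqref{l2} and \eqref{end},
\[
 |(\zeta(0),R(0))|\lec\delta\|\zeta(0)\|_{H^1}+h^2T^7+T^{-8}.
\]
This gives \eqref{three}, by \eqref{T} and because $\|R(0)-Q\|_{L^2}\le\delta$.
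\end{proof}

\subsection{Proof of Proposition \ref{pr:graph}}
Suppose that $(1+a)Q+\ga$ and $(1+a_1)Q+\ga_1$ belong to $\calU$ and both lead to (Soliton). Proposition \ref{pr:three} with $u_2=u$ gives $|a_1-a|\le\delta(|a_1-a|+\|\ga_1-\ga\|_{H^1})$, and so
\begin{equation}\label{uniq}
 |a_1-a|\le\delta\|\ga_1-\ga\|_{H^1}.
\end{equation}
In particular, for each $\ga$, at most one value of $a$ leads to (Soliton).

Fix $\ga\in\calA_0^\perp$, and let $u_0=(1+a)Q+\ga$. For $a=-\al_0^2$, we have $M(u_0)\le(1-\al_0^2)^2M(Q)+\al_0^2<M(Q)$. The solution is then global, and it has too little mass to converge locally to a soliton. So it is in the (Exit) regime. For $a=\al_0^2$, we use the convexity of $s\mapsto s^6$, together with $E(Q)=0$ and $Q''+Q^5=Q$, to get
\[
 E(u_0)\le-(Q,u_0-Q)+\tfrac12\|(u_0-Q)_x\|_{L^2}^2\le-\al_0^2M(Q)+\al_0^2<0 .
\]
So the solution is in the (Blow up) regime.

By Theorem \ref{th:MMR} and Remark \ref{rk:U}, the values of $a$ leading to (Exit) and to (Blow up) form two disjoint open subsets of $(-C_0\al_0,C_0\al_0)$. By connectedness, some $a=A(\ga)\in(-\al_0^2,\al_0^2)$ leads to (Soliton). It is the only such value. Hence each of the intervals $(-C_0\al_0,A(\ga))$ and $(A(\ga),C_0\al_0)$ lies in one of the two open sets. The first interval contains $-\al_0^2$ and the second contains $\al_0^2$, which proves the trichotomy.

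Estimate \eqref{lip} is \eqref{uniq}. Finally, apply Proposition \ref{pr:three} to the (Soliton) solutions $u_1$, $u_2$, $u$ associated with $\ga_1$, $\ga_2$, $\frac12(\ga_1+\ga_2)$. By \eqref{lip}, $h\lec\|\ga_1-\ga_2\|_{H^1}$. Moreover $\zeta(0)=\Delta\,Q$, where $\Delta$ is the second difference in \eqref{second}. Thus $|\Delta|\le\delta|\Delta|+Ch^{16/15}$, and \eqref{second} follows.\qed

\section{$C^1$ regularity}\label{sec:4}

Only \eqref{lip}, \eqref{second} and the fact that $\calA_0^\perp$ is open and convex are used in the next proof.

\begin{proposition}\label{pr:C1}
The function $A$ is Fr\'echet differentiable on $\calA_0^\perp$, and $A':\calA_0^\perp\to(\Sigma^\perp)^*$ is locally H\"older continuous of exponent $\frac1{15}$. If $\ga$ and $\ga+\beta$ belong to $\calA_0^\perp$, then
\begin{equation}\label{taylor}
 |A(\ga+\beta)-A(\ga)-A'(\ga)\beta|\lec\|\beta\|_{H^1}^{\frac{16}{15}} .
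\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1.} Existence of the derivative. Fix $\ga\in\calA_0^\perp$. For $\beta\in\Sigma^\perp$, set $d_j(\beta)=2^j\big(A(\ga+2^{-j}\beta)-A(\ga)\big)$. This is defined for $j$ large, and for all $j\ge0$ if $\ga+\beta\in\calA_0^\perp$. By \eqref{second} at the points $\ga+2^{-j}\beta_1$ and $\ga+2^{-j}\beta_2$,
\begin{equation}\label{dj}
 |d_j(\beta_1)+d_j(\beta_2)-d_{j+1}(\beta_1+\beta_2)|\lec2^{-\frac j{15}}\|\beta_1-\beta_2\|_{H^1}^{\frac{16}{15}} .
\end{equation}
Taking $\beta_2=0$ and summing in $j$, we see that $d_j(\beta)$ has a limit, which we call $A'(\ga)\beta$, and that \eqref{taylor} holds. The limit is additive in $\beta$ by \eqref{dj}, and bounded by $\delta\|\beta\|_{H^1}$ by \eqref{lip}. So it is a continuous linear form, and by \eqref{taylor} it is the Fr\'echet derivative.

\smallskip
\noindent{\bf Step 2.} Continuity. Let $\ga$ and $\tilde\ga$ be close in $\Sigma^\perp$ to a given point of $\calA_0^\perp$, let $r=\|\tilde\ga-\ga\|_\Sigma$, and let $\beta\in\Sigma^\perp$ with $\|\beta\|_\Sigma=r$. Then $\tilde\ga+\beta\in\calA_0^\perp$. Using \eqref{taylor} once at $\tilde\ga$ and twice at $\ga$,
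\[
 A'(\tilde\ga)\beta=A(\tilde\ga+\beta)-A(\tilde\ga)+O(r^{\frac{16}{15}})=A'(\ga)\beta+O(r^{\frac{16}{15}}).
\]
Hence $\|A'(\tilde\ga)-A'(\ga)\|_{(\Sigma^\perp)^*}\lec r^{1/15}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The statements on $A$ are Propositions \ref{pr:graph} and \ref{pr:C1}, and \eqref{scat} is proved in Appendix \ref{ap:scat}. It remains to define $\mathcal O$ and $\mathcal M$. The maps $f\mapsto\la_0^{-1/2}f((\cdot-x_0)/\la_0)$, for $\la_0>0$ and $x_0\in\RR$, are linear isomorphisms of $\Sigma$. They preserve the three regimes and the existence of an expansion \eqref{scat}. Let $\mathcal O$ be the union of the images of $\calU$ under these maps. It is an open set containing $\mathcal Q$. Let $\mathcal M\supset\mathcal Q$ be the set of (Soliton) data in $\mathcal O$. In each image of $\calU$, the set $\mathcal M$ coincides with the image of the $C^1$ graph $\{(1+A(\ga))Q+\ga\,;\ \ga\in\calA_0^\perp\}$. So $\mathcal M$ is a $C^1$ submanifold of codimension one.
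\end{proof}

\appendix
\section{Scattering of the remainder}\label{ap:scat}

In \cite{MMNR}, property \eqref{scat} is part of the definition of (Soliton). We deduce it from Proposition \ref{pr:decay} by the argument used there. By \eqref{d3}, $|\dot c|+|\dot z-c|\le\delta\jb t^{-3}$. So $c(t)$ has a limit $c_\infty$ with $|c_\infty-1|\le\delta$, and $z(t)-c_\infty t$ has a limit $x_\infty$. It remains to treat $v$.

Let $U(t)=e^{-t\p_x^3}$. The linear estimates of \cite{KPV,KPV2} are
\[
 \|U(t)f\|_{L^5_xL^{10}_t}\lec\|f\|_{L^2},\qquad
 \Big\|\p_x\int_0^tU(t-s)F(s)\,ds\Big\|_{L^\infty_tL^2_x\cap L^5_xL^{10}_t}\lec\|F\|_{L^1_xL^2_t}.
\]
By Minkowski's inequality, the first one implies $\|\int_0^tU(t-s)g(s)ds\|_{L^5_xL^{10}_t}\lec\|g\|_{L^1_tL^2_x}$. By \eqref{eqv} and \eqref{d3}, on the time interval $(0,\infty)$,
\[
 \|g\|_{L^1_tL^2_x}\le\delta,\qquad\|g\|_{L^1_xL^2_t}\lec\|\jb xg\|_{L^2_{t,x}}\lec\|\jb tn\|_{L^2}\le\delta .
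\]
For a time interval $I$, set $\mathcal V(I)=\|v\|_{L^5_xL^{10}_I}+\|v_x\|_{L^5_xL^{10}_I}$. It is finite for $I$ bounded, by the local Cauchy theory. H\"older's inequality gives $\|v^5\|_{L^1_xL^2_I}+\|v^4v_x\|_{L^1_xL^2_I}\lec\mathcal V(I)^5$. The Duhamel formula for \eqref{eqv} and its derivative in $x$ therefore yield
\[
 \mathcal V([0,T])\lec\delta+\mathcal V([0,T])^5 .
\]
By continuity in $T$, $\mathcal V([0,\infty))\le\delta$. The same estimates on $I=[t_1,\infty)$ give, for $t_2\ge t_1$,
\[
 \|U(-t_2)v(t_2)-U(-t_1)v(t_1)\|_{H^1}\lec\mathcal V(I)^5+\|g\|_{L^1_IL^2_x}+\|g\|_{L^1_xL^2_I}.
\]
The right side tends to $0$ as $t_1\to\infty$, by dominated convergence. So $U(-t)v(t)$ has a limit $v_\infty$ in $H^1$, and $\|v_\infty\|_{H^1}\le\delta$ by \eqref{d1}. This proves \eqref{scat}.

\end{document}
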